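\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\dive}{{\uparrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lab}{lab}

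\title{Ramsey-like theorems and labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Ramsey-like theorem says that every finite coloring of $[\omega]^n$ has an infinite set avoiding some prescribed patterns. Patey determined which of these theorems admit cone avoidance, and asked which admit PA avoidance and which preserve $k$ hyperimmunities.

We answer both questions in every arity, for computable and for arbitrary instances. For Ramsey-like theorems, cone avoidance already implies PA avoidance, and even constant-bound trace avoidance. Preservation of $k$ hyperimmunities is decided by a finite criterion on binary trees with $k$ labels. For the thin set theorem, the exact threshold is $k^{n-1}C_{n-1}$ colors, where $C_n$ is the $n$th Catalan number. We also treat infinitely many hyperimmunities, which require a different criterion.
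\end{abstract}

\maketitle

Seetapun \cite{SS} proved that Ramsey's theorem for pairs cannot be used to compute a prescribed non-computable set. Liu \cite{Liu12,Liu15} later proved that it cannot be used to compute a PA degree, or even a random sequence. Seetapun's argument relies on weak K\"onig's lemma, whereas Liu's has to do without it. Patey \cite{Pat22} extended the first result as far as it goes: among all statements about avoiding patterns in colorings of $n$-tuples, he characterized those which admit cone avoidance and strong cone avoidance. He asked for similar characterizations of PA avoidance, of preservation of $k$ hyperimmunities, and of jump cone avoidance \cite[Section 5]{Pat22}.

This article answers the first two questions. We show that a Ramsey-like problem with (strong) cone avoidance has (strong) constant-bound trace avoidance, so that Liu's theorems hold exactly where Seetapun's does (Theorem \ref{thm:trace}). In particular, a problem given by finitely many patterns either implies $\ACA$ or fails to imply weak weak K\"onig's lemma. We then characterize the problems which (strongly) preserve $k$ hyperimmunities, for every finite $k$ (Theorem \ref{thm:hyp}). Both results cover promise problems. For problems without a promise we also settle the case $k=\omega$ (Theorem \ref{thm:omega}). The third question remains open.

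We review earlier work in Section \ref{sec:survey}. In Section \ref{sec:trees} we state the criteria and attach a labeled binary tree to every tuple of integers. In Section \ref{sec:canonical} we prove that every coloring depends only on this tree over some computationally weak infinite set, and we deduce the characterizations. Section \ref{sec:omega} deals with infinitely many hyperimmunities. Section \ref{sec:applications} gives exact thresholds for the thin set theorem and consequences in reverse mathematics. Section \ref{sec:open} discusses what is left.

\section{A short survey on avoidance and preservation}\label{sec:survey}

We identify finite sets of integers with increasing tuples, and write $\bar x\bar y$ for concatenation. If $\bar x=(x_0,\dots,x_{r-1})$ and $D\subseteq r$, then $\bar x\uh D=\{x_j:j\in D\}$. All colorings have finitely many colors. We use $q$ for the number of colors and keep $k$ for the number of hyperimmunities. The Catalan numbers are $C_0,C_1,\ldots=1,1,2,5,14,\dots$. See \cite{Sim} for reverse mathematics.

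\subsection{Ramsey-like problems}

A \emph{pattern} of length $r\geq1$ is a partial map $p:[r]^n\to q$. Given $f:[\omega]^n\to q$, a set $H$ \emph{meets} $p$ if some $\bar x\in[H]^r$ satisfies $f(\bar x\uh D)=p(D)$ for all $D\in\dom p$. Otherwise $H$ \emph{avoids} $p$.

\begin{statement}[Patey \cite{Pat22}]
Let $V$ and $W$ be sets of patterns. An instance of $\RT^n_q(V,W)$ is a coloring $f:[\omega]^n\to q$ for which $\omega$ avoids all patterns in $V$. A solution is an infinite set avoiding all patterns in $W$. We call $V$ the \emph{promise}, and write $\RT^n_q(W)$ when it is empty.
\end{statement}

\begin{statement}[Thin set theorem]
$\RT^n_{<\infty,\ell}$: every coloring of $[\omega]^n$ takes at most $\ell$ colors on $[H]^n$ for some infinite set $H$.
\end{statement}

Let $\mathcal W$ be a class of sets closed downward under $\leq_T$. A problem \emph{preserves} $\mathcal W$ if, for every $Z\in\mathcal W$, every $Z$-computable instance has a solution $H$ with $Z\oplus H\in\mathcal W$. It \emph{strongly} preserves $\mathcal W$ if this holds for all instances. Each notion below has a strong version, obtained in this way.

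\subsection{Cones, PA degrees and traces}

\emph{Cone avoidance} is preservation of $\{Z:A\not\leq_TZ\}$ for every $A$. \emph{PA avoidance} is preservation of the class of sets of non-PA degree.

\begin{definition}
A \emph{$c$-trace} of a non-empty class $\C\subseteq2^\omega$ is a sequence $(D_m)_{m\in\omega}$, where $D_m$ is a set of at most $c$ strings of length $m$, one of which has an extension in $\C$. A \emph{constant-bound trace} is a $c$-trace for some $c$. A problem admits \emph{constant-bound trace avoidance} if, for every $\C$, it preserves the class of sets computing no constant-bound trace of $\C$.
\end{definition}

Traces are given by canonical indices, and each member of $\C$ computes a $1$-trace. The following fact is well known; see \cite{Liu15}.

\begin{lemma}\label{lem:trace-implies}
(Strong) constant-bound trace avoidance implies (strong) cone avoidance and (strong) PA avoidance.
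\end{lemma}
\begin{proof}
A $c$-trace of $\{A\}$ computes a tree with at most $c$ paths, among them $A$, so it computes $A$.

Now let $\C$ be the class of $\{0,1\}$-valued diagonally non-computable functions, whose members are computed exactly by the PA degrees. Suppose $Z$ computes a $c$-trace of $\C$, with $c$ least. If infinitely many $D_m$ contained a string agreeing with some $\varphi_x(x)\conv$, then by searching for these strings, deleting them and truncating, $Z$ would compute a $(c-1)$-trace. So almost no $D_m$ does, and reading the $x$th bit of a string in a late $D_m$ gives a member of $\C$.
\end{proof}

Wang \cite{Wang} proved that $\RT^n_{<\infty,\ell}$ admits strong cone avoidance for large $\ell$. Cholak and Patey \cite{CP} found the threshold $\ell=C_n$, and Patey \cite{Pat22} derived his classification from it.

Less was known about traces. Liu \cite{Liu15} proved strong constant-bound trace avoidance for $\RT^1_2$, and the plain version for $\RT^2_2$. Patey \cite{PatC} proved the strong version for the Erd\H{o}s--Moser theorem, and strong PA avoidance of $\RT^n_{<\infty,\ell}$ for sufficiently large $\ell$. Recently, Patey and Shafer \cite{PS} proved constant-bound trace avoidance for bounded Ramsey's theorem for triples, a promise problem whose cone avoidance was already known.

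\subsection{Hyperimmunities}

A function $\mu$ is \emph{$Z$-hyperimmune} if no $Z$-computable $h$ satisfies $h(x)\geq\mu(x)$ for all $x$. Each $Z$-computable $h$ then has $h(x)<\mu(x)$ infinitely often.

\begin{definition}
Let $1\leq k\leq\omega$. A problem \emph{preserves $k$ hyperimmunities} if, for all functions $(\mu_i)_{i<k}$, it preserves the class of $Z$ such that every $\mu_i$ is $Z$-hyperimmune.
\end{definition}

The case $k=1$ is equivalent to cone avoidance, by Downey et al.\ \cite{DGHPT}. Patey proved that $\RT^2_{<\infty,\ell}$ preserves $\ell$ but not $\ell+1$ hyperimmunities \cite{Pat17}, and that $\RT^n_{<\infty,\ell}$ preserves $k$ hyperimmunities when $\ell$ is large in terms of $n$ and $k$ \cite[Theorem 8.4.1]{PatT}. Mimouni and Patey \cite{MP} characterized preservation of $\omega$ hyperimmunities for a single pattern, with pairs and two colors.

\section{Trees and weight functions}\label{sec:trees}

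\subsection{The criteria}

Fix a number $k$ of labels. A \emph{tree} is either a single leaf $\bullet$, or a triple $\langle i,T_0,T_1\rangle$ made of a root label $i<k$, a left subtree and a right subtree. Let $\T_r$ be the set of trees with $r$ leaves. For finite $k$,
\[
|\T_r|=k^{r-1}C_{r-1}.
\]
Leaves are numbered $0,\dots,r-1$ from left to right. For non-empty $D\subseteq r$, the tree $T\uh D$ has the leaves in $D$, and its internal nodes are their meets in $T$, with the same labels. We write $T*T'$ for the result of replacing the last leaf of $T$ by $T'$.

\begin{definition}
Let $p:[r]^n\to q$ be a pattern.
\begin{itemize}
\item A map $\chi:\T_n\to q$ \emph{generates} $p$ if some $T\in\T_r$ satisfies $p(D)=\chi(T\uh D)$ for all $D\in\dom p$.
\item A map $\chi:\T_{n+1}\to q$ \emph{strongly generates} $p$ if some $T\in\T_{r+1}$ satisfies $p(D)=\chi(T\uh(D\cup\{r\}))$ for all $D\in\dom p$.
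\end{itemize}
The problem $\RT^n_q(V,W)$ is \emph{(strongly) $k$-safe} if, with $k$ labels, every $\chi$ which (strongly) generates a pattern in $W$ also (strongly) generates a pattern in $V$.
\end{definition}

For finite $V$, $W$ and $k$, this is checked by a finite search. Each of the next two theorems is to be read either with all the parenthesized words or with none.

\begin{theorem}\label{thm:trace}
The following are equivalent for $\RT^n_q(V,W)$.
\begin{itemize}
\item[(a)] It is (strongly) $1$-safe.
\item[(b)] It admits (strong) constant-bound trace avoidance.
\item[(c)] It admits (strong) PA avoidance.
\item[(d)] It admits (strong) cone avoidance.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:hyp}
Let $1\leq k<\omega$. Then $\RT^n_q(V,W)$ (strongly) preserves $k$ hyperimmunities if and only if it is (strongly) $k$-safe.
\end{theorem}

\subsection{The tree of a tuple}

For the rest of this section we allow $k=\omega$. Fix a computable map $\lab:\omega\to k$ taking each value infinitely often.

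A \emph{weight function} is an injection $a:\omega\to\omega$. For $x<y\leq\infty$, the \emph{weight} of the gap between $x$ and $y$ is
\[
d(x,y)=\min\{a(s):x\leq s<y\}.
\]
The successive gaps of a tuple have distinct weights. Define the tree $t(\bar x)$ of a non-empty tuple, whose last entry may be $\infty$, by recursion. A singleton has the tree $\bullet$. Otherwise, write $\bar x=\bar u\bar v$ by cutting at the lightest gap, and let
\[
t(\bar x)=\langle\lab(d(\max\bar u,\min\bar v)),\,t(\bar u),\,t(\bar v)\rangle.
\]
For a tuple of integers, possibly empty, let $t^+(\bar x)=t(\bar x\,\infty)$. On tuples of integers, $t$ is $a$-computable, while $t^+$ need not be.

Thus $t(\bar x)$ is the Cartesian tree \cite{Vui} of the sequence of weights. With one label, $t^+$ and $t$ play the roles of the largeness graphs and packed largeness graphs of \cite{CP,Pat22}. Their advantage is that the tree of a subtuple is always determined, with no transitivity assumption.

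Let $e(x)$ be the position $s\geq x$ at which $a(s)=d(x,\infty)$. For $i<k$, let
\[
e_i(x)=\begin{cases}e(x)&\text{if }\lab(d(x,\infty))=i,\\0&\text{otherwise.}\end{cases}
\]
If $h\geq e$, then $a\oplus h$ computes $e$, by minimizing $a$ on $[x,h(x)]$. It also computes the range of $a$, since $d(x,\infty)$ tends to infinity.

\begin{lemma}\label{lem:basic}
Let $\bar x$ be a non-empty tuple.
\begin{itemize}
\item[(a)] $t(\bar x\uh D)=t(\bar x)\uh D$ for non-empty $D$.
\item[(b)] If $\max\bar x<\infty$ and $\min\bar y>e(\max\bar x)$, then $t(\bar x\bar y)=t^+(\bar x)*t(\bar y)$. In particular $t(\bar xz)=t^+(\bar x)$ for all large $z$.
\item[(c)] If $x\leq\min\bar x$ and $\max\bar x<e_i(x)$, then $t^+(\bar x)=\langle i,t(\bar x),\bullet\rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Use induction on the length. If $\bar x\uh D$ lies on one side of the lightest gap, apply the hypothesis to that side. Otherwise, the gap of $\bar x\uh D$ containing it has the same weight and is the lightest; apply the hypothesis to both sides.

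(b) The gap between $\bar x$ and $\bar y$ has weight $d(\max\bar x,\infty)$, and all gaps of $\bar y$ are heavier. So the recursion cuts $\bar x\bar y$ as it cuts $\bar x\,\infty$, and it does not cut $\bar y$ before separating it from $\bar x$.

(c) The last gap of $\bar x\,\infty$ contains $e(x)$. It is therefore the lightest, with weight $d(x,\infty)$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $X$ be infinite, and suppose that every $e_i$ is $(a\oplus X)$-hyperimmune. Then every tree is of the form $t^+(\bar x)$, and of the form $t(\bar y)$, for tuples $\bar x,\bar y\subseteq X$ above any given bound.
\end{lemma}
\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:basic}(b). We prove the first by induction. The empty tuple gives $\bullet$.

Consider $\langle i,T_0,T_1\rangle$. By induction, for each $x$ we can find $(a\oplus X)$-computably a tuple $\bar u_x\subseteq X$ above $x$ with $t(\bar u_x)=T_0$. There are arbitrarily large $x$ with $\max\bar u_x<e_i(x)$, and then $t^+(\bar u_x)=\langle i,T_0,\bullet\rangle$ by Lemma \ref{lem:basic}(c). Take $\bar v\subseteq X$ far above $\bar u_x$ with $t^+(\bar v)=T_1$. By Lemma \ref{lem:basic}(b), $t^+(\bar u_x\bar v)=\langle i,T_0,T_1\rangle$.
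\end{proof}

\subsection{Choosing the weight function}

\begin{lemma}\label{lem:weight}
Let $Z$ be a set.
\begin{itemize}
\item[(a)] If $(\mu_i)_{i<k}$ are $Z$-hyperimmune, there is a weight function $a$ such that every $e_i$ is $(Z\oplus a)$-hyperimmune, and such that $\mu_i$ is $Y$-hyperimmune whenever $e_i$ is.
\item[(b)] If $Z$ computes no constant-bound trace of $\C$, there is a weight function $a$ such that $Z\oplus a$ computes none either, and such that $a\oplus h$ computes a member of $\C$ whenever $h\geq e$.
\end{itemize}
\end{lemma}
\begin{proof}
Call \emph{segment} a non-empty finite injective sequence whose last entry is its least. We build $a$ as a concatenation of segments, the entries of each being larger than all earlier entries. Then $e(x)$ is the last position of the segment containing position $x$. At each stage we have a finite concatenation $\sigma$ and a bound $b$ exceeding its entries, and we commit to using only entries $\geq b$ afterwards. Between stages we append a segment of length one.

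(a) We may assume that $\mu_i$ is non-decreasing with $\mu_i(x)\geq x$. It suffices to make the $e_i$ hyperimmune with $e_i\leq\mu_i$. Segments of length one respect this inequality.

Consider a functional $\Phi$ and a label $i$. For $x\geq|\sigma|$, extend $\sigma$ to a sequence $\sigma_x$ of length $x$ by the one-entry segments $b,b+1,\dots$. Let $v_x$ be the least number $\geq b+x$ with label $i$. Search for an injective $\tau_x$ with entries $>v_x$ such that $\Phi^{Z\oplus\sigma_x\tau_x}(x)\conv<|\sigma_x\tau_x|$.

If the search fails for some $x$, pass to $(\sigma_x,v_x+1)$; this makes $\Phi^{Z\oplus a}(x)$ diverge. Otherwise $x\mapsto|\sigma_x\tau_x|$ is $Z$-computable, so $|\sigma_x\tau_x|\leq\mu_i(x)$ for some $x$. Append the segment $\tau_xv_x$ to $\sigma_x$. On this segment $e_i$ equals $|\sigma_x\tau_x|\leq\mu_i(x)$ and the other $e_j$ vanish. Moreover $\Phi^{Z\oplus a}(x)<e_i(x)$.

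(b) Fix $A\in\C$. We give the last entry of the $j$th segment the parity $A(j)$. As the segments end at the fixed points of $e$, this ensures $A\leq_Ta\oplus e$.

Consider a functional $\Phi$ and a constant $c$. For each $m$, search for an injective $\tau$ with entries $\geq b+2$ such that $\Phi^{Z\oplus\sigma\tau}(m)$ outputs a set of at most $c$ strings of length $m$. If the search fails for some $m$, pass to $(\sigma,b+2)$. Otherwise the outputs form a $Z$-computable sequence, so one of them contains no string with an extension in $\C$. Append the corresponding $\tau$, followed by $b$ or $b+1$ according to the required parity. In both cases $\Phi^{Z\oplus a}$ is not a $c$-trace of $\C$.
\end{proof}

\section{A canonical form for colorings}\label{sec:canonical}

In this section $k$ is finite and $a$ is a fixed weight function. We treat two settings at once.
\begin{itemize}
\item[(H)] A set $Z$ is \emph{weak} if $e_0,\dots,e_{k-1}$ are $Z$-hyperimmune.
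\item[(T)] Here $k=1$, and $Z$ is \emph{weak} if it computes no constant-bound trace of a fixed class $\C$. We assume that $e$ is $Z$-hyperimmune for every weak $Z\geq_Ta$.
\end{itemize}

A \emph{reservoir} is an infinite set $X$ together with a weak oracle $Z_X\geq_Ta\oplus X$. We write $Y\leq X$ if $Y\subseteq X$ and $Z_Y\geq_TZ_X$. By Lemma \ref{lem:realize}, every tree occurs arbitrarily far in every reservoir. A \emph{class over $X$} is a non-empty $\Pi^0_1(Z_X)$ class of colorings, with a fixed arity and a fixed finite set of colors.

\begin{theorem}\label{thm:canonical}
The following hold for all $n\geq1$, all $q$ and all reservoirs $X$.
\begin{itemize}
\item[$(\Eff_n)$] If $P$ is a class over $X$ of colorings $[\omega]^n\to q$, there are $g\in P$, $Y\leq X$ and $\chi:\T_n\to q$ such that $g=\chi\circ t$ on $[Y]^n$.
\item[$(\Arb_n)$] If $f:[\omega]^n\to q$ is arbitrary, there are $Y\leq X$ and $\chi:\T_{n+1}\to q$ such that $f=\chi\circ t^+$ on $[Y]^n$.
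\end{itemize}
\end{theorem}

The statement $(\Arb_0)$ is trivial, and we prove $(\Eff_1),(\Arb_1),(\Eff_2),(\Arb_2),\dots$ in this order. Alternating between effective and arbitrary instances is the method of Wang \cite{Wang} and of Cholak and Patey \cite{CP}. In their setting one can pick a weak member of any $\Pi^0_1$ class. In (T) one cannot, and $(\Eff_n)$ is the substitute: the set $Y$ is weak although $g$ need not be.

\subsection{Requirements}

A \emph{requirement} over an oracle $Z$ consists of a $Z$-computable functional $\Phi$, a \emph{kind} $i<k$ and, in setting (T), a constant $c$.
\begin{itemize}
\item In (H), an \emph{answer} at $m$ is an integer. It is \emph{correct} if it is at least $e_i(m)$.
\item In (T), an \emph{answer} at $m$ is a set of at most $c$ strings of length $m$. It is \emph{correct} if one of them has an extension in $\C$.
\end{itemize}
Outputs which are not answers count as divergence. No weak set computes a correct answer at every $m$. A set $G$ \emph{satisfies} the requirement if some $\Phi^G(m)$ is undefined or incorrect. Thus $Z\oplus G$ is weak if and only if $G$ satisfies the countably many requirements over $Z$.

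For finite $F$, the notation $\Phi^F(m)\conv$ means that the computation halts with no query above $\max F$. We say that $F$ \emph{settles} the requirement if some $\Phi^F(m)$ is an incorrect answer. For each $N$ there is a requirement $\R_N$, of kind $0$, whose functional converges on $F$ exactly when $|F|\geq N$, with output $0$ in (H) and $\emptyset$ in (T). It is settled exactly by the sets of size at least $N$.

\begin{lemma}\label{lem:diagonal}
Let $X$ be a reservoir. Consider a procedure whose step $s$ accepts any reservoir below $X$ and below the earlier outputs, and outputs a reservoir $X_s$ below the one it was given. The procedure can be run so that some reservoir $G\leq X$ is contained, up to finitely many elements, in every $X_s$.
\end{lemma}
\begin{proof}
We maintain a finite set $F$ and a reservoir $Y$ lying above $F$, starting from $(\emptyset,X)$. At stage $s$, shrink $Y$ by step $s$, and consider the $s$th requirement over $Z_X$. If there is $m$ such that $\Phi^{F\cup E}(m)\dive$ for all finite $E\subseteq Y$, do nothing. Otherwise $Z_Y$ finds an answer at every $m$, and one of them is incorrect. Add the corresponding $E$ to $F$ and remove an initial segment of $Y$.

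The union $G$ of the sets $F$ satisfies every requirement, and it is infinite because of the $\R_N$. Give it the oracle $Z_X\oplus G$.
\end{proof}

Apart from the remarks above, the next lemma is the only place where the two settings differ.

\begin{lemma}\label{lem:obstruction}
Let $P$ be a class over a reservoir $X$, and let $(\R^j)_{j\in\J}$ be finitely many requirements of the same kind. Let $B_j(g,m)$ be a set of answers for $\R^j$ at $m$, uniformly c.e.\ in $Z_X\oplus g$. Suppose that for some $g^*\in P$, all members of all the sets $B_j(g^*,m)$ are correct.

Then there are $m$ and classes $P_1,\dots,P_r\subseteq P$ over $X$, with $r\geq1$, which have the following property. For all $g_l\in P_l$ and $j_l\in\J$ $(1\leq l\leq r)$, there is $j\in\{j_1,\dots,j_r\}$ such that
\[
\bigcap_{l\,:\,j_l=j}B_j(g_l,m)=\emptyset.
\]
\end{lemma}
\begin{proof}
Setting (H). Let $i$ be the common kind, and let $P^m$ be the set of $g\in P$ for which all the $B_j(g,m)$ are empty. Suppose every $P^m$ is empty. By compactness, $Z_X$ computes a function $h$ such that each $g\in P$ has an answer $\leq h(m)$ in some $B_j(g,m)$. Taking $g=g^*$ gives $h\geq e_i$, a contradiction. So we may take $r=1$ and $P_1=P^m$ for some $m$.

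Setting (T). Let $c$ be the sum of the constants of the $\R^j$. For $S\subseteq2^m$, let $P_S$ be the $\Pi^0_1(Z_X)$ class of those $g\in P$ such that every member of every $B_j(g,m)$ intersects $S$. Let $\mathcal S_m=\{S\subseteq2^m:P_S\neq\emptyset\}$. This family is uniformly co-c.e.\ in $Z_X$. Thanks to $g^*$, it contains the set of all strings of length $m$ with an extension in $\C$.

Suppose that for each $m$ some $D\subseteq2^m$ of size at most $c$ intersects all members of $\mathcal S_m$. Then $Z_X$ can find such a $D$, by waiting until all sets disjoint from it have left $\mathcal S_m$. This yields a $c$-trace of $\C$, which is impossible.

Fix $m$ for which there is no such $D$, and let the $P_l$ list the classes $P_S$ with $S\in\mathcal S_m$. If the conclusion failed for some $(g_l,j_l)$, we could pick one answer in each of the displayed intersections. Their union would have size at most $c$ and would intersect every member of $\mathcal S_m$.
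\end{proof}

\subsection{Effectively closed classes of colorings}

Fix $n\geq1$. Assume $(\Arb_{n-1})$, and $(\Eff_s)$ for $1\leq s<n$. Our goal is $(\Eff_n)$.

\begin{definition}\label{def:stable}
Let $g:[\omega]^n\to q$ and $\chi:\T_n\to q$. A set $E$ is \emph{$(g,\chi)$-canonical} if $g=\chi\circ t$ on $[E]^n$. The coloring $g$ is \emph{$\chi$-stable} on $Y$ if:
\begin{itemize}
\item[(i)] for each non-empty $\bar x\subseteq Y$ with $|\bar x|<n$, we have $g(\bar x\bar y)=\chi(t(\bar x\bar y))$ for all $\bar y\in[Y]^{n-|\bar x|}$ with $\min\bar y$ large enough;
\item[(ii)] $Y$ has arbitrarily large finite $(g,\chi)$-canonical subsets.
\end{itemize}
We say that $\chi$ is \emph{valid} for $(X,P)$ if some $g\in P$ is $\chi$-stable on some reservoir $Y\leq X$.
\end{definition}

For $n\geq2$, (ii) follows from (i) by taking points far apart. If $\chi$ is valid for $(X',P')$, where $X'\leq X$ and $P'\subseteq P$, then it is valid for $(X,P)$.

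\begin{lemma}\label{lem:valid}
If $P$ is a class over $X$ of colorings of $[\omega]^n$, then some $\chi$ is valid for $(X,P)$.
\end{lemma}
\begin{proof}
For $n=1$, take any $g\in P$ and a color which it uses infinitely often on $X$. Assume $n\geq2$.

We go through the non-empty tuples $\bar x$ with $|\bar x|<n$, shrinking both the reservoir and the class. At the step for $\bar x$, move the reservoir above $\bar x$. The colorings $\bar y\mapsto g(\bar x\bar y)$, for $g$ in the current class, form a class over the current reservoir (give a default color to the $\bar y$ not above $\bar x$). By $(\Eff_{n-|\bar x|})$ there are a smaller reservoir $X'$ and a map $\chi_{\bar x}$ such that some $g$ in the current class satisfies
\begin{equation}\label{eq:section}
g(\bar x\bar y)=\chi_{\bar x}(t(\bar y))\quad\text{for all }\bar y\in[X']^{n-|\bar x|}.
\end{equation}
These $g$ form a class over $X'$, which becomes the current class.

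Run this procedure as in Lemma \ref{lem:diagonal}, obtaining $G\leq X$. By compactness some $g$ belongs to all the successive classes. It satisfies \eqref{eq:section} for every $\bar x$ and all $\bar y\subseteq G$ far enough. In particular $g'(\bar x)=\lim_{z\in G}g(\bar xz)$ exists when $|\bar x|=n-1$. By $(\Arb_{n-1})$ there are $Y\leq G$ and $\chi:\T_n\to q$ with $g'=\chi\circ t^+$ on $[Y]^{n-1}$.

Let $\bar x\subseteq Y$ have size $s$, with $1\leq s<n$, and let $T\in\T_{n-s}$. Choose $\bar u\in[Y]^{n-s-1}$ far above $\bar x$ with $t^+(\bar u)=T$, and then $z\in Y$ far above $\bar x\bar u$. By Lemma \ref{lem:basic}(b),
\[
\chi_{\bar x}(T)=g(\bar x\bar uz)=g'(\bar x\bar u)=\chi(t^+(\bar x\bar u))=\chi(t^+(\bar x)*T).
\]
So for all $\bar y\subseteq Y$ far enough, $g(\bar x\bar y)=\chi(t^+(\bar x)*t(\bar y))=\chi(t(\bar x\bar y))$. Hence $g$ is $\chi$-stable on $Y$.
\end{proof}

We now describe the forcing. Fix an initial reservoir $X_0$; requirements are taken over $Z_{X_0}$.

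\begin{definition}
A \emph{system} consists of a reservoir $X\leq X_0$, a class $P$ over $X$ of colorings $[\omega]^n\to q$ for some $q$, and a finite \emph{stem} $F_\chi$ lying below $X$ for each $\chi:\T_n\to q$. The maps $\chi$ are the \emph{parts} of the system. A part is \emph{valid} if it is valid for $(X,P)$. Let
\[
K_\chi=\{F_\chi\cup E:E\subseteq X\text{ is finite and $(g,\chi)$-canonical for some }g\in P\}.
\]
The part $\chi$ \emph{forces} a requirement if $F_\chi$ settles it, or if there is $m$ such that $\Phi^F(m)\dive$ for all $F\in K_\chi$.

A system \emph{refines} another one if each of its parts $\chi'$ is assigned a \emph{parent} $\chi$ in the other, so that $K_{\chi'}\subseteq K_\chi$ and parents of valid parts are valid.
\end{definition}

Taking products of $\Pi^0_1$ classes in order to force divergence is Liu's idea \cite{Liu12,Liu15}. Here each valid part may have its own witness $g$. We therefore treat the parts one after the other, and we only take the product at the end.

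\begin{lemma}\label{lem:refine}
For every requirement $\R$, every system has a refinement all of whose valid parts force $\R$.
\end{lemma}
\begin{proof}
\emph{Step 1: extending the stems.} Call a finite $E\subseteq X$ \emph{legal} for $\chi$ if there are $Y\leq X$ lying above $E$ and $g\in P$ such that
\begin{equation}\label{eq:legal}
g(\bar x)=\chi(t(\bar x))\quad\text{for all }\bar x\in[E\cup Y]^n\text{ which intersect }E.
\end{equation}
In that case we may replace $F_\chi$ by $F_\chi\cup E$, $X$ by $Y$, and $P$ by the class of its members satisfying \eqref{eq:legal}. This is a refinement in which each part is its own parent. Indeed, if $E'\subseteq Y$ is $(g,\chi)$-canonical and $g$ satisfies \eqref{eq:legal}, then $E\cup E'$ is $(g,\chi)$-canonical.

Do this as long as it can turn a stem which does not settle $\R$ into one which does. After finitely many steps we reach a system, still denoted $(X,P,(F_\chi))$, in which it cannot. Let $U$ be the set of parts whose stem does not settle $\R$.

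If $g\in P$ is $\chi$-stable on a reservoir $Y\leq X$, then every finite $(g,\chi)$-canonical $E\subseteq Y$ is legal, as witnessed by a tail of $Y$. So if moreover $\chi\in U$, then all answers $\Phi^{F_\chi\cup E}(m)$ given by such sets $E$ are correct.

\emph{Step 2: branching.} We prove the following claim by induction on $|U'|$.

\smallskip
\noindent\emph{Claim.} Let $U'\subseteq U$, let $X'\leq X$, and let $P'\subseteq P$ be a class over $X'$. There are $Y\leq X'$ and a non-empty finite family $(P_\lambda)_{\lambda\in\Lambda}$ of classes over $Y$, contained in $P'$, with this property. Suppose that for each $\lambda$ we are given $\chi_\lambda\in U'$ valid for $(Y,P_\lambda)$. Then there are $m$ and $\chi\in\{\chi_\lambda:\lambda\in\Lambda\}$ such that $\Phi^{F_\chi\cup E}(m)\dive$ for every finite $E\subseteq Y$ which, for each $\lambda$, is $(g,\chi_\lambda)$-canonical for some $g\in P_\lambda$.
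\smallskip

Note that the property persists when $Y$ is shrunk. If no member of $U'$ is valid for $(X',P')$, it holds vacuously for $Y=X'$ and the single class $P'$.

Otherwise, fix $\chi\in U'$, $g^*\in P'$ and $X''\leq X'$ such that $g^*$ is $\chi$-stable on $X''$. Let
\[
B(g,m)=\{\Phi^{F_\chi\cup E}(m):E\subseteq X''\text{ is finite and $(g,\chi)$-canonical}\}.
\]
By Step 1, the members of $B(g^*,m)$ are correct. Lemma \ref{lem:obstruction}, for a single requirement, gives $m$ and classes $P_1,\dots,P_r\subseteq P'$ over $X''$ such that $\bigcap_lB(g_l,m)=\emptyset$ whenever $g_l\in P_l$ for all $l$.

Apply the induction hypothesis for $U'\setminus\{\chi\}$ to $P_1,\dots,P_r$ in turn, starting from $X''$ and shrinking the reservoir each time. We end with a reservoir $Y$ and with families indexed by disjoint sets $\Lambda_1,\dots,\Lambda_r$. Let $\Lambda$ be their union, and consider parts $(\chi_\lambda)_{\lambda\in\Lambda}$ as in the claim.
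\begin{itemize}
\item Suppose every $\Lambda_l$ contains a $\lambda$ with $\chi_\lambda=\chi$. Then $\chi$ and $m$ work, since a value $\Phi^{F_\chi\cup E}(m)$ would belong to $B(g_l,m)$ for some $g_l\in P_l$, for every $l$.
\item Otherwise, for some $l$, all the $\chi_\lambda$ with $\lambda\in\Lambda_l$ are in $U'\setminus\{\chi\}$. The property of the family indexed by $\Lambda_l$ then gives the conclusion.
\end{itemize}
This proves the claim.

\emph{Step 3: the product.} Apply the claim to $U$, $X$ and $P$. The new system has the reservoir $Y$ and the class $\prod_\lambda P_\lambda$, viewed as a class of colorings with values in $q^\Lambda$. Its parts are the families $(\chi_\lambda)_{\lambda\in\Lambda}$ of old parts. If such a family is valid, then each $\chi_\lambda$ is valid for $(Y,P_\lambda)$, hence for $(X,P)$.

We choose the parent of a family among its members, and give the family the stem of its parent. If some $\chi_\lambda$ is outside $U$, choose that one. If all are in $U$ and the family is valid, choose the $\chi$ provided by the claim. Otherwise choose any member. A set which is canonical for a product coloring is canonical for each coordinate. Hence this is a refinement, and its valid parts force $\R$.
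\end{proof}

\begin{proposition}
$(\Eff_n)$ holds.
\end{proposition}
\begin{proof}
Start from the given reservoir $X_0$ and class $P$, with empty stems, and apply Lemma \ref{lem:refine} to each requirement in turn. By Lemma \ref{lem:valid}, every system has a valid part. By K\"onig's lemma there is a sequence $\chi_0,\chi_1,\dots$ of valid parts of the successive systems, each the parent of the next. For $s\leq s'$ we have $F_{\chi_{s'}}\in K_{\chi_s}$, so each stem is an initial segment of the later ones. Let $G$ be their union.

By Definition \ref{def:stable}(ii), if $\chi$ is valid then $K_\chi$ contains arbitrarily large sets. So a valid part can force $\R_N$ only by having a stem of size at least $N$, and $G$ is infinite. Every requirement is forced by some $\chi_s$, hence satisfied by $G$. So $G$, with the oracle $Z_{X_0}\oplus G$, is a reservoir below $X_0$.

Finally, each stem $F_{\chi_s}$ is $(g,\chi_0)$-canonical for some $g\in P$. By compactness of $P$, so is $G$.
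\end{proof}

\subsection{Arbitrary colorings}

Assume now $(\Eff_n)$, and $(\Arb_s)$ for $s<n$. We count colors first, building a solution out of distant blocks as in \cite{CP}. We then recover the canonical form by the product coloring argument of \cite{Pat22}.

\begin{lemma}\label{lem:cross}
Let $f:[\omega]^n\to q$ and let $X$ be a reservoir. There are $X_1\leq X$ and a set $I$ of at most $|\T_{n+1}|-k|\T_n|$ colors with the following property. For each non-empty $\bar x\subseteq X_1$ with $|\bar x|<n$, we have $f(\bar x\bar y)\in I$ for all $\bar y\in[X_1]^{n-|\bar x|}$ far enough above $\bar x$.
\end{lemma}
\begin{proof}
For $n=1$ take $I=\emptyset$. Assume $n\geq2$. By Lemma \ref{lem:diagonal} and the statements $(\Arb_{n-|\bar x|})$, there are $G\leq X$ and maps $\chi_{\bar x}$ such that $f(\bar x\bar y)=\chi_{\bar x}(t^+(\bar y))$ whenever $1\leq|\bar x|<n$ and $\bar y\subseteq G$ is far enough. For $s=1,\dots,n-1$ in turn, apply $(\Arb_s)$ to the finite coloring $\bar x\mapsto\chi_{\bar x}$ of $s$-tuples. We obtain $X_1\leq G$ and maps $\psi_s$ such that
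\[
f(\bar x\bar y)=\psi_s(t^+(\bar x),t^+(\bar y))
\]
for all $\bar x\in[X_1]^s$ and all $\bar y\in[X_1]^{n-s}$ far enough above $\bar x$. Let $I$ be the union of the ranges of the $\psi_s$.

Let $T=\langle i,T_0,T_1\rangle\in\T_{s+1}$ and $T'\in\T_{n-s+1}$, and let $s_0$ be the number of leaves of $T_0$. Choose $\bar u,\bar v,\bar y\subseteq X_1$, each far above the previous ones, with $t^+(\bar u)=\langle i,T_0,\bullet\rangle$, $t^+(\bar v)=T_1$ and $t^+(\bar y)=T'$. Compute $f(\bar u\bar v\bar y)$ by cutting after $\bar v$, and then by cutting after $\bar u$. This gives
\[
\psi_s(T,T')=\psi_{s_0}(\langle i,T_0,\bullet\rangle,T_1*T').
\]
So this color depends only on the tree $\langle i,T_0,T_1*T'\rangle\in\T_{n+1}$, whose right subtree is not $\bullet$. There are $|\T_{n+1}|-k|\T_n|$ such trees.
\end{proof}

\begin{proposition}
$(\Arb_n)$ holds.
\end{proposition}
\begin{proof}
It suffices to show that every coloring $f$ takes at most $|\T_{n+1}|$ colors on some reservoir below $X$. Indeed, apply this to $\bar x\mapsto(f(\bar x),t^+(\bar x))$. All trees of $\T_{n+1}$ occur in the resulting reservoir, so each occurs with a single value of $f$.

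Take $X_1$ and $I$ from Lemma \ref{lem:cross}. Requirements are over $Z_X$. Let $\J$ be the collection of all sets of at most $|\T_n|$ colors. For $i<k$ and $J\in\J$, say that $(i,J)$ is \emph{blocked} at a reservoir $Y\leq X_1$ if there are a finite set $F$ below $Y$ and a requirement of kind $i$ such that:
\begin{itemize}
\item[(a)] for all $Y'\leq Y$ and all $m$, some finite $E\subseteq Y'$ has $\Phi^{F\cup E}(m)\conv$;
\item[(b)] there is no finite $E\subseteq Y$ with $f[E]^n\subseteq J$ such that $F\cup E$ settles the requirement.
\end{itemize}
A blocked pair stays blocked when $Y$ is shrunk. As there are finitely many pairs, we can choose $X_2\leq X_1$ such that any pair blocked at some $Y\leq X_2$ is blocked at $X_2$.

We claim that for each $i$ there is $J_i\in\J$ such that $(i,J_i)$ is not blocked at $X_2$. Suppose instead that every $(i,J)$ is blocked, with witnesses $F_J$ and $\Phi_J$. Apply Lemma \ref{lem:obstruction} to the class of all colorings $[\omega]^n\to q$, with
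\[
B_J(g,m)=\{\Phi_J^{F_J\cup E}(m):E\subseteq X_2\text{ is finite and }g[E]^n\subseteq J\}.
\]
By (b) we may take $g^*=f$. We get $m$ and classes $P_1,\dots,P_r$. By $(\Eff_n)$ applied to their product, there are $Y\leq X_2$, $g_l\in P_l$ and $J^l\in\J$ with $g_l[Y]^n\subseteq J^l$ for every $l$. For each $J$, (a) provides $E\subseteq Y$ with $\Phi_J^{F_J\cup E}(m)\conv$. This answer belongs to $B_J(g_l,m)$ whenever $J^l=J$. That contradicts Lemma \ref{lem:obstruction}, and proves the claim.

Let $I^*=I\cup J_0\cup\dots\cup J_{k-1}$, so that $|I^*|\leq|\T_{n+1}|$. We maintain a finite set $F$ and a reservoir $Y\leq X_2$ above it, such that every tuple in $[F\cup Y]^n$ which intersects $F$ has its color in $I^*$. Start from $(\emptyset,X_2)$.

Consider a requirement of kind $i$. Since $(i,J_i)$ is not blocked at $Y$, one of (a) and (b) fails for it and for $F$. If (a) fails, shrink $Y$ so that some $\Phi^{F\cup E}(m)$ diverges for all $E\subseteq Y$. If (b) fails, add the corresponding $E$ to $F$. The tuples inside $E$ have colors in $J_i$. By Lemma \ref{lem:cross}, after removing an initial segment of $Y$, the tuples made of points from both $E$ and $Y$ have colors in $I$. So the invariant is kept.

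Condition (a) never fails for $\R_N$, so the union $G$ of the sets $F$ is infinite. It satisfies all the requirements, and $f[G]^n\subseteq I^*$.
\end{proof}

This completes the proof of Theorem \ref{thm:canonical}.

\subsection{The characterizations}

\begin{proof}[Proof of Theorems \ref{thm:trace} and \ref{thm:hyp}]
We write the plain versions. For the strong ones, replace $t$ by $t^+$, $(\Eff_n)$ by $(\Arb_n)$, and ``generates'' by ``strongly generates'', and allow arbitrary instances.

Suppose the problem is $k$-safe, and let $f$ be a $Z$-computable instance. If we are given $k$ functions which are $Z$-hyperimmune, choose $a$ by Lemma \ref{lem:weight}(a) and work in (H). If $k=1$ and we are given a class with no $Z$-computable constant-bound trace, choose $a$ by Lemma \ref{lem:weight}(b) and work in (T). In both cases $\omega$, with the oracle $Z\oplus a$, is a reservoir. By $(\Eff_n)$ for the class $\{f\}$, we have $f=\chi\circ t$ on some reservoir $Y$ below it.

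By Lemmas \ref{lem:basic}(a) and \ref{lem:realize}, the patterns met by $Y$ are exactly those generated by $\chi$. None of them is in $V$, since $f$ is an instance. By safety, none is in $W$. So $Y$ is a solution, and $Z\oplus Y$ is weak. In (H), Lemma \ref{lem:weight}(a) shows that the given functions are $(Z\oplus Y)$-hyperimmune.

Suppose now that the problem is not $k$-safe. Let $\chi$ generate a pattern of $W$, by means of a tree $T$, and no pattern of $V$. For any weight function $a$, Lemma \ref{lem:basic}(a) shows that $\chi\circ t$ is an $a$-computable instance, and that $T$ occurs in no solution. By Lemma \ref{lem:realize}, for every solution $H$ some $e_i$ is not $(a\oplus H)$-hyperimmune.

By Lemma \ref{lem:weight}(a), we can choose $a$ so that all the $e_i$ are $a$-hyperimmune. Hence $k$ hyperimmunities are not preserved. If $k=1$, we can instead let $a$ be a computable enumeration of $\emptyset'$. Then every solution computes $\emptyset'$, so cone avoidance and PA avoidance both fail. Together with Lemma \ref{lem:trace-implies}, this gives all the equivalences.
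\end{proof}

\section{Infinitely many hyperimmunities}\label{sec:omega}

With infinitely many labels, the label of a node can record which integers were chosen to its left. This leads to a new criterion.

\begin{definition}
Let $T$ be an unlabeled tree and let $x_0<\dots<x_{s-1}$ be leaves of $T$. For $j<s-1$, let $v_j$ be the meet of $x_j$ and $x_{j+1}$. Let $u$ be least such that $v_j$ is a descendant of $v_{j+1}$ for all $j$ with $u\leq j<s-2$. The \emph{signature} of the tuple is
\[
(x_0,\dots,x_{u-1};\,v_u,\dots,v_{s-2}).
\]
It is empty when $s=1$. A pattern $p$ of length $r$ is \emph{simple} if there is a tree with $r$ leaves in which any two members of $\dom p$ with the same signature have the same color.
\end{definition}

If $u>0$, then $v_{u-1}$ and $v_u$ are distinct ancestors of $x_u$, and $v_{u-1}$ is the one closer to the root. So the leaves listed in a signature lie to the left of the subtree rooted at $v_u$.

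\begin{theorem}\label{thm:omega}
$\RT^n_q(W)$ preserves $\omega$ hyperimmunities if and only if $W$ contains no simple pattern. It strongly preserves $\omega$ hyperimmunities if and only if $W$ is empty.
\end{theorem}

The case of one pattern with $n=q=2$ is due, in another formulation, to Mimouni and Patey \cite{MP}. The forcing below is modeled on the one for the Erd\H{o}s--Moser theorem \cite{LST,Pat17}. We use the hyperimmune-free basis theorem \cite{JS}: every non-empty $\Pi^0_1(Z)$ subclass of $2^\omega$ has a member $h$ such that each $(Z\oplus h)$-computable function is dominated by a $Z$-computable one.

\begin{proof}
\emph{Sufficiency.} Let $(\mu_i)_{i\in\omega}$ be $Z$-hyperimmune and let $f\leq_TZ$. For a finite family $\Gamma$ of colorings of positive arities, call a finite set $E$ \emph{$\Gamma$-simple} if it is empty, or if there is one tree with leaf set $E$ in which every member of $\Gamma$ depends only on signatures. Singletons are $\Gamma$-simple, and so are subsets of $\Gamma$-simple sets. It suffices to build an infinite $G$ whose finite subsets are $\{f\}$-simple, with every $\mu_i$ being $(Z\oplus G)$-hyperimmune.

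A \emph{condition} is a triple $(F,X,\Gamma)$, where $F$ is finite, $X$ is an infinite set above $F$, the unary members of $\Gamma$ are constant on $X$, and every $\mu_i$ is $(Z\oplus X\oplus\Gamma)$-hyperimmune. It \emph{allows} the sets $F\cup E$ with $E\subseteq X$ finite and $\Gamma$-simple. An extension is a condition allowing only sets that were already allowed. We start from $(\emptyset,X,\{f\})$ for a suitable $Z$-computable $X$.

Given a condition, fix a non-principal ultrafilter containing $X$. For $g\in\Gamma$ of arity $s\geq2$, let $h^*_g(\bar x)$ be the limit of $g(\bar xz)$ along it, and let $h^*$ be the family of the $h^*_g$.

\smallskip
\noindent\emph{Claim.} If $E\subseteq X$ is non-empty and $(\Gamma\cup h^*)$-simple, there is an extension with first component $F\cup E$.
\smallskip

Let $X'$ be the set of $z\in X$ above $E$ such that $g(\bar xz)=h^*_g(\bar x)$ for all such $g$ and all $\bar x\in[E]^{s-1}$. It is infinite and computable from $X\oplus\Gamma$. Let $\Gamma'$ consist of $\Gamma$ and of the colorings $\bar y\mapsto g(\bar x\bar y)$, for $g\in\Gamma$ and non-empty $\bar x\subseteq E$ of size less than the arity of $g$. Then $(F\cup E,X',\Gamma')$ is a condition.

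Let $E'\subseteq X'$ be non-empty and $\Gamma'$-simple. Join the trees of $E$ and $E'$ under a new root $\rho$. The unary members of $\Gamma$ are constant on $E\cup E'$. For $g\in\Gamma$ of arity at least $2$ there are four cases.
\begin{itemize}
\item A tuple inside $E$ keeps its signature, which determines its color.
\item The same holds for a tuple inside $E'$.
\item A tuple $\bar xz$, with $\bar x\subseteq E$ and $z\in E'$, has the signature of $\bar x$ followed by $\rho$. This determines its color $h^*_g(\bar x)$.
\item A tuple $\bar x\bar y$, with $\emptyset\neq\bar x\subseteq E$, $\bar y\subseteq E'$ and $|\bar y|\geq2$, has as signature $\bar x$ followed by the signature of $\bar y$. This determines its color, by the choice of $\Gamma'$.
\end{itemize}
Tuples from different cases have different signatures. So $E\cup E'$ is $\Gamma$-simple, which proves the claim. Applied to singletons, the claim lets us make $G$ infinite.

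Now fix a $Z$-computable functional $\Phi$ and an index $i$. Let $P^m$ be the $\Pi^0_1(Z\oplus X\oplus\Gamma)$ class of all families $h$, with the same arities and sets of available colors as $h^*$, such that $\Phi^{F\cup E}(m)\dive$ for every finite $(\Gamma\cup h)$-simple $E\subseteq X$.

If some $P^m$ is non-empty, choose $h\in P^m$ by the hyperimmune-free basis theorem, add it to $\Gamma$, and shrink $X$ to make the unary colorings constant. This forces $\Phi^G(m)\dive$. Otherwise, by compactness, $Z\oplus X\oplus\Gamma$ computes $b(m)$ such that every $h$ admits a $(\Gamma\cup h)$-simple $E\subseteq X$ with $\Phi^{F\cup E}(m)\conv\leq b(m)$. Choose $m$ with $b(m)<\mu_i(m)$, take the set $E$ corresponding to $h^*$, and apply the claim if $E\neq\emptyset$. This forces $\Phi^G(m)<\mu_i(m)$. Treating all pairs $(\Phi,i)$ produces $G$.

\emph{Necessity.} Let $p\in W$ be simple, with witness $T$. For a node or leaf $v$ of $T$, let $j(v)$ be the number of leaves to the left of the subtree at $v$. Use as labels all pairs $(v,\bar w)$, where $\bar w$ is a finite sequence of integers. By Lemma \ref{lem:weight}(a), choose $a$ such that $e_\lambda$ is $a$-hyperimmune for every label $\lambda$.

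Define an $a$-computable coloring $f$ as follows. Take the signature of $\bar x\in[\omega]^n$ in $t(\bar x)$. Replace each node by the first component of its label. Replace each listed integer by the position of its first occurrence in the sequence $\bar w$ carried by the first node of the signature. If this makes sense and gives the signature in $T$ of some $D\in\dom p$, let $f(\bar x)=p(D)$. Otherwise let $f(\bar x)=0$.

Let $H$ be infinite, with all the $e_\lambda$ being $(a\oplus H)$-hyperimmune. For $\bar w$ of length $j(v)$, call $\bar u$ a \emph{$\bar w$-copy at $v$} if $t(\bar u)$ has the shape of the subtree at $v$, and each of its internal nodes $v'$ is labeled by $v'$ and the first $j(v')$ entries of $\bar w\bar u$. We show by induction on the subtree that $H$ contains $\bar w$-copies at $v$ above any bound, for all $\bar w$.

This is clear for leaves. For an internal node $v$, we can $(a\oplus H)$-computably find $\bar w$-copies at its left child above any $x$. By hyperimmunity of $e_{(v,\bar w)}$ and Lemma \ref{lem:basic}(c), arbitrarily late ones $\bar u$ satisfy $t^+(\bar u)=\langle(v,\bar w),t(\bar u),\bullet\rangle$. Appending a distant $\bar w\bar u$-copy at the right child completes the induction.

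Let $\bar x\subseteq H$ be a copy at the root, with $\bar w$ empty. By Lemma \ref{lem:basic}(a) and the remark preceding the theorem, $f(\bar x\uh D)=p(D)$ for all $D\in\dom p$. So $H$ is not a solution.

\emph{The strong version.} Let $p\in W$ have length $r$. Let $T$ be the tree with $r+1$ leaves in which each leaf $j<r$ is the left child of a node labeled $j$. The labels occurring in $T\uh(D\cup\{r\})$ are the elements of $D$. Hence $p$ is strongly generated with $r$ labels, and by Theorem \ref{thm:hyp} even $r$ hyperimmunities are not strongly preserved. If $W$ is empty, then $\omega$ is always a solution.
\end{proof}

\begin{example}
There is a Ramsey-like problem which preserves $k$ hyperimmunities for every finite $k$, but not $\omega$ hyperimmunities. Let $p:[5]^3\to6$ have the color classes
\[
\{012\},\quad\{013,014\},\quad\{023,024,123,124\},\quad\{034\},\quad\{134\},\quad\{234\}.
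\]
These are the signature classes of the tree $(((0,1),2),(3,4))$, so $p$ is simple.

Suppose $p$ is generated by means of a labeled tree with five leaves. The color of a triple is then determined by its two meets, which are comparable. There are six colors and only four internal nodes, so these nodes form a chain and distinct pairs of them yield distinct colors. Hence the root separates leaf $0$ or leaf $4$ from the others. In the first case $023$ and $123$ get different colors, and in the second case $013$ and $014$ do. This is a contradiction, so $\RT^3_6(\{p\})$ is $k$-safe for every finite $k$.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{The thin set theorem}

\begin{corollary}\label{cor:thin}
Let $n,k,\ell\geq1$ be integers. The problem $\RT^n_{<\infty,\ell}$
\begin{itemize}
\item[(a)] admits PA avoidance, or constant-bound trace avoidance, if and only if $\ell\geq C_{n-1}$;
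\item[(b)] admits the strong version of either if and only if $\ell\geq C_n$;
\item[(c)] preserves $k$ hyperimmunities if and only if $\ell\geq k^{n-1}C_{n-1}$;
\item[(d)] strongly preserves $k$ hyperimmunities if and only if $\ell\geq k^nC_n$.
\end{itemize}
\end{corollary}
\begin{proof}
For each $q$, the restriction to $q$ colors is $\RT^n_q(W)$, where $W$ consists of the patterns using more than $\ell$ colors. If $\ell\geq|\T_n|$, no such pattern is generated. If $\ell<|\T_n|\leq q$, an injective $\chi$ generates one, since by Lemmas \ref{lem:basic}(a) and \ref{lem:realize} some finite tree has all members of $\T_n$ among its restrictions. The same holds for strong generation, with $\T_{n+1}$. Apply Theorems \ref{thm:trace} and \ref{thm:hyp}.
\end{proof}

\subsection{Weak weak K\"onig's lemma}

Let $\WWKL$ be the statement that every binary tree of positive measure has a path.

\begin{corollary}
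There is an $\omega$-model of $\RCA$ in which $\WWKL$ fails and all $1$-safe problems hold. If $V$ and $W$ are finite and $\RT^n_q(V,W)$ is not $1$-safe, then it implies $\ACA$ over $\RCA$.
\end{corollary}
\begin{proof}
Let $K$ be prefix-free complexity. For large $b$, the $\Pi^0_1$ class $\C=\{A:\forall m\ K(A\uh m)\geq m-b\}$ has positive measure. It has no computable constant-bound trace, because the strings of length $m$ in such a trace have complexity $O(\log m)$.

Choose $a$ by Lemma \ref{lem:weight}(b) and work in (T). Build weak sets $a=Z_0\leq_TZ_1\leq_T\cdots$ by applying $(\Eff_n)$, in turn, to each coloring computable from some $Z_s$. The Turing ideal they generate contains no member of $\C$. As in the proof of Theorem \ref{thm:trace}, it satisfies every $1$-safe problem.

For the second assertion, argue in $\RCA$. If $\ACA$ fails, there is an injection $a$ whose range does not exist \cite[Lemma III.1.3]{Sim}. Each value $e(x)$ exists by $\Sigma^0_1$ induction. For every function $h$ there are arbitrarily large $x$ with $e(x)>h(x)$, since otherwise the range of $a$ would be $\Delta^0_1$. This is all that the proof of Lemma \ref{lem:realize} needs. The inductions in that proof and in Lemma \ref{lem:basic} concern finitely many fixed trees, so they can be carried out externally. Hence, for a map $\chi$ witnessing that the problem is not safe, $\chi\circ t$ is an instance with no solution.
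\end{proof}

For example, $\RT^3_{<\infty,2}$ and $\RT^4_{<\infty,5}$ together do not imply $\WWKL$.

\subsection{Ramsey's theorem for pairs}

Dorais et al.\ \cite[Section 5]{DDHMS} derived Ramsey's theorem for pairs from thin set theorems for triples with few colors. Over $\omega$-models we obtain the exact range of such implications.

\begin{theorem}\label{thm:pairs}
Let $n,k\geq2$. Every $\omega$-model of $\RCA+\RT^n_{<\infty,\ell}$ satisfies $\RT^2_{<\infty,k-1}$ if and only if $\ell<k^{n-1}C_{n-1}$.
\end{theorem}
\begin{proof}
Suppose $\ell\geq k^{n-1}C_{n-1}$. Choose $a$ such that $e_0,\dots,e_{k-1}$ are $a$-hyperimmune. By iterating Corollary \ref{cor:thin}(c), we get an $\omega$-model of $\RT^n_{<\infty,\ell}$ which contains $a$, and in which no function dominates any $e_i$. By Lemma \ref{lem:realize}, the coloring $t$ of pairs takes all $k$ colors on each infinite set of the model.

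Suppose $\ell<k^{n-1}C_{n-1}$, and let $M$ be an $\omega$-model of $\RT^n_{<\infty,\ell}$. It suffices to show that each $g:[\omega]^2\to k$ in $M$ omits a color on some infinite set of $M$, since we can then merge colors and iterate. Assume $g$ does not. Then $M$ does not satisfy $\ACA$, so it contains an injection $a$ whose range is not in $M$. No function of $M$ dominates $e$.

Define $t$ from $a$ with a single label. Let $t_g(\bar x)$ be the tree $t(\bar x)$ in which the node cutting between $x_j$ and $x_{j+1}$ is relabeled by $g(x_j,x_{j+1})$. We show by induction that every tree with $k$ labels is $t_g(\bar x)$ for some $\bar x$ in any given infinite $X\in M$. For trees with $n$ leaves, this contradicts $\RT^n_{<\infty,\ell}$.

The case of $\bullet$ is trivial, so consider $\langle i,T_0,T_1\rangle$. Call $\bar u\subseteq X$ \emph{good} if $t_g(\bar u)=T_0$ and the last gap of $\bar u\,\infty$ is the lightest. This is a $\Sigma^0_1$ property of $a\oplus g\oplus X$. By the induction hypothesis and Lemma \ref{lem:basic}(c), there are good tuples above every bound. So $M$ contains an infinite set $Y$ of maxima of good tuples.

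If each $y\in Y$ had only finitely many $z\in X$ with $g(y,z)=i$, we could thin out $Y$ inside $M$ so as to omit the color $i$. Hence there is a good $\bar u$ for which
\[
\{z\in X:z>e(\max\bar u)\text{ and }g(\max\bar u,z)=i\}
\]
is infinite. This set is in $M$, so it contains some $\bar v$ with $t_g(\bar v)=T_1$. Then $t_g(\bar u\bar v)=\langle i,T_0,T_1\rangle$.
\end{proof}

Taking $k=2$, we see that $\RT^3_{<\infty,7}$ implies $\RT^2_2$ over $\omega$-models, while $\RT^3_{<\infty,8}$ does not.

\section{Open questions}\label{sec:open}

\subsection{Jump cone avoidance}

This is preservation of $\{Z:A\not\leq_TZ'\}$ for every $A$. We do not know which Ramsey-like problems admit it or its strong version. Unlike PA avoidance, the strong version is more demanding than strong cone avoidance.

\begin{proposition}
$\RT^2_{<\infty,2}$ does not admit strong jump cone avoidance.
\end{proposition}
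\begin{proof}
Take increasing functions $\nu\leq\mu$, with $\nu\leq_T\emptyset'$, such that every function dominating $\nu$ computes $\emptyset'$ and every function dominating $\mu$ computes $\emptyset''$. Color $x<y$ by $0$ if $y<\nu(x)$, by $1$ if $\nu(x)\leq y<\mu(x)$, and by $2$ otherwise. Every infinite set $H$ uses color $2$. If $H$ omits color $0$, it computes a function dominating $\nu$, hence $\emptyset'$. If it omits color $1$, then $H\oplus\emptyset'$ computes a function dominating $\mu$. In both cases $\emptyset''\leq_TH'$.
\end{proof}

\begin{question}[see \cite{Pat22}]
Does $\RT^n_{<\infty,\ell}$ admit strong jump cone avoidance for large $\ell$? If so, what is the least such $\ell$?
\end{question}

\subsection{Reversals}

Theorem \ref{thm:pairs} turns a failure of preservation into an implication. Le Hou\'erou and Patey \cite{LP} proved a result of this type for a single pattern with pairs and two colors.

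\begin{question}
Let $k\geq2$. If $\RT^n_q(W)$ is not $k$-safe, does it imply $\RT^2_{<\infty,k-1}$ over $\omega$-models?
\end{question}

\end{document}
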